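\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\G}{{\cal G}}
\newcommand{\cost}{\operatorname{cost}}

\title{The Fractional Chromatic Number of $K_\Delta$-free Graphs with $\Delta\geq 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $K_\Delta$-free graph with maximum degree $\Delta\geq 9$. Borodin and Kostochka conjectured in 1977 that $\chi(G)\leq\Delta-1$. This was recently verified for $\Delta\geq750$. For small $\Delta$ even the fractional relaxation has been open; at $\Delta=9$ the best bound, due to Edwards and King, is $\chi_f(G)\leq 8.87$. We prove that $\chi_f(G)\leq\Delta-1$ for every $\Delta\geq9$. Both the bound and the range of $\Delta$ are best possible.
\end{abstract}

\section{Introduction}

This paper concerns the amount by which Brooks' bound can be lowered for fractional colorings. All graphs are finite and simple. A {\it fractional coloring} of $G$ gives each independent set $S$ a number $f(S)\geq0$ so that $\sum_{S\ni v}f(S)\geq1$ for every vertex $v$. The minimum of $\sum_Sf(S)$ is the {\it fractional chromatic number} $\chi_f(G)$. Equivalently \cite{su}, it is the minimum of $a/b$ over all $a$:$b$-{\it colorings}, in which each vertex receives $b$ out of $a$ colors and adjacent vertices share no color.

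Let $\Delta\geq3$ be the maximum degree of $G$ and $\omega$ its clique number. If $\omega\geq\Delta$, then Brooks' theorem gives $\chi_f(G)=\chi(G)=\omega$. So the interesting graphs are the $K_\Delta$-free ones. For $\Delta=3$, Lu and Peng \cite{lp} proved that they satisfy $\chi_f\leq3-\frac3{43}$, and Dvo\v r\'ak, Sereni and Volec \cite{dsv} later obtained the sharp bound $3-\frac15$. For $\Delta\geq4$, King, Lu and Peng \cite{klp} showed that connected $K_\Delta$-free graphs other than $C_8^2$ and $C_5\boxtimes K_2$ satisfy $\chi_f\leq\Delta-\frac2{67}$. Hu and Peng \cite{hp} raised the gap $\frac2{67}$ to $\frac18$. Edwards and King \cite{ek} obtained a gap of about $0.13$ for $\Delta=9$, and their method gives gaps approaching $\frac15$ as $\Delta$ grows.

Behind these results stands the conjecture of Borodin and Kostochka \cite{bk} that
\begin{equation}\label{eq:bk}
\chi(G)\leq\max\{\omega,\Delta-1\}\qquad\mbox{whenever }\Delta\geq9.
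\end{equation}
It predicts a gap of exactly $1$ for all $\Delta\geq9$; see \cite[Table 1]{ek}. Reed \cite{reed} proved (\ref{eq:bk}) for $\Delta\geq10^{14}$. Recently Liu, Sun, Wang and Zeng \cite{lswz} lowered the threshold to $5.3\times10^6$, and Chen \cite{chen} lowered it to $750$. We prove the fractional form of the conjecture in its whole range.

\begin{theorem}\label{t1}
Every graph $G$ with maximum degree $\Delta\geq9$ and clique number $\omega$ satisfies $\chi_f(G)\leq\max\{\omega,\Delta-1\}$.
\end{theorem}

In particular, $\chi_f(G)=\omega$ whenever $\Delta\geq9$ and $\omega\geq\Delta-1$, so the bound is attained for every $\Delta\geq9$. The theorem fails for $\Delta=8$, since $C_5\boxtimes K_3$ has $\omega=6$ and $\chi_f=\frac{15}2$. Duplicating one vertex of this graph gives a graph with $\Delta=9$, $\omega=7$ and $\chi_f=8$, so the bound can be tight even without a $K_{\Delta-1}$. Theorem \ref{t1} does not settle (\ref{eq:bk}) itself.

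The essential case is $\Delta=9$. The fractional version of Reed's bound, $\chi_f\leq\frac12(\Delta+1+\omega)$ \cite[Section 21.3]{mr}, is enough only for $\omega\leq6$. It goes back to an argument of Fajtlowicz \cite{faj}, in which a vertex with $n$ neighbors in a maximum independent set is counted $2-n$ times. Our main idea is to count it $3-n$ times, with the weights of an optimal dual solution. We justify this count by exchanges that add up to three vertices, and this handles the cliques $K_7$. The cliques $K_8$ leave no room, because every color must appear on each of them. We treat them by a lemma that bounds the total cost of rerouting an independent transversal around all the exchanges. Its proof adapts the alternating trees of Haxell \cite{hax} and the weight reduction of Aharoni, Berger and Ziv \cite{abz}.

Section 2 describes the large cliques of a minimum counterexample. In Section 3 we define admissible systems of exchanges and show that their existence gives the desired bound. In Section 4 we construct these systems and prove Theorem \ref{t1}.

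\section{Lemmas and Notations}

Let $\G$ be the family of graphs with maximum degree at most $9$ and no $K_9$. Until the final proof, we suppose that some graph in $\G$ has fractional chromatic number greater than $8$. We fix such a graph $G$ with the fewest vertices and put $k=\chi_f(G)>8$. Cliques need not be maximal. For a set $X$ of vertices, $N(X)$ is the set of vertices with a neighbor in $X$, and $w(X)=\sum_{x\in X}w(x)$.

\subsection{Weights and color classes}

Fix an optimal fractional coloring $f$ of $G$. By linear programming duality there are rational weights $w(v)\geq0$ such that $w(V(G))=k$ and $w(S)\leq1$ for every independent set $S$. All weights are positive, since $w(v)=0$ would give $\chi_f(G-v)\geq k$.

Call $S$ a {\it color class} if $f(S)>0$. The {\it mass} of a family of color classes is the sum of their values $f(S)$, so the total mass is $k$. Complementary slackness gives two facts that we use throughout.
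\begin{enumerate}
\item Every color class is an independent set of maximum weight. In particular, it is a maximal independent set.
\item The color classes containing any given vertex have mass exactly $1$.
\end{enumerate}
A vertex of a clique $Q$ is {\it top} if it has the largest weight in $Q$.

\begin{lemma}\label{l:count}
Let $Q$ be a clique of size $r\in\{7,8\}$ and let $x\notin Q$.
\begin{description}
\item[(a)] At most one vertex of $Q$ is not top.
\item[(b)] Either $x$ has at most three neighbors in $Q$, or $x$ is adjacent to all top vertices of $Q$.
\item[(c)] Suppose that $r=7$ and $x$ has exactly three neighbors in $Q$. Then all vertices of $Q\setminus N(x)$ are top. If $x'\notin Q$ also has exactly three neighbors in $Q$, then $x$ and $x'$ have a common neighbor in $Q$.
\end{description}
\end{lemma}
\noindent{\bf Proof:} Let $q$ be top. Say that a color class {\it blocks} $q$ if it contains a neighbor of $q$ outside $Q$. The classes blocking $q$ have mass at most $10-r$. A class $S$ containing no top vertex blocks $q$, since otherwise $(S\setminus Q)\cup\{q\}$ is a heavier independent set. If there are $\tau$ top vertices, then $k-\tau\leq10-r$. Hence $\tau>r-2$, which proves (a).

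Let $t=|N(x)\cap Q|$. Let $E_x$ consist of the classes that contain neither $x$ nor a neighbor of $x$ outside $Q$. Its mass is at least $k-1-(9-t)$. By maximality, each $S\in E_x$ meets $Q$ in a neighbor of $x$. Suppose that a top vertex $q$ is not adjacent to $x$. Then each $S\in E_x$ blocks $q$, since otherwise $(S\setminus Q)\cup\{q,x\}$ is a heavier independent set. The classes missing $Q$ also block $q$. Therefore
$$(k-r)+(k-10+t)\leq10-r,$$
so $t\leq20-2k<4$. This proves (b).

In (c), each of these two families has mass greater than $1$. So no further family of mass at least $1$, disjoint from both, can block $q$. If some $q_0\in Q\setminus N(x)$ were not top, the classes containing $q_0$ would be such a family. If $x$ and $x'$ had no common neighbor in $Q$, then $E_{x'}$ would be such a family, with $q$ the vertex of $Q$ adjacent to neither. \hfill$\square$

\begin{lemma}\label{l:join}
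For $r\in\{5,6\}$, no clique of size $r$ has $9-r$ pairwise nonadjacent common neighbors.
\end{lemma}
\noindent{\bf Proof:} Let $K$ be such a clique and $B$ such a set of common neighbors. Let $q$ be top in $K$ and put $W=w(q)$. The vertex $q$ has at most one neighbor outside $K\cup B$. So classes of mass at least $k-r-1$ contain neither this neighbor nor a vertex of $K$. Each such class $S$ has $w(S\cap B)\geq W$. Since $\sum_Sf(S)w(S\cap B)=w(B)$, we get
\begin{equation}\label{eq:B}
w(B)>(7-r)W.
\end{equation}
Let $F(S)$ be the set of vertices of $B$ with no neighbor in $S\setminus K$. Each vertex of $B$ lies in $F(S)$ for classes $S$ of mass at least $k-(9-r)>r-1$. If $S$ misses $K$, then $F(S)=S\cap B$. The other classes have mass $r$ and satisfy $w(F(S))\leq W$.

For $r=5$, summing $f(S)w(F(S))$ gives $4w(B)<w(B)+5W$, contrary to (\ref{eq:B}). For $r=6$, (\ref{eq:B}) shows that $|F(S)|\leq2$ when $S$ meets $K$. Summing $f(S)|F(S)|$ then gives $15<3+12$, which is false. \hfill$\square$

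\subsection{Extending colorings to large cliques}

Every graph in $\G$ smaller than $G$ has an $8b$:$b$-coloring for some $b$. Let $Q$ be a clique, and fix an $8b$:$b$-coloring of $G-Q$. A color {\it covers} $A\subseteq Q$ if every vertex of $A$ has a neighbor of that color. By Hall's theorem, the coloring extends to $G$ provided that
\begin{equation}\label{eq:hall}
\mbox{every nonempty $A\subseteq Q$ is covered by at most $(8-|A|)b$ colors.}
\end{equation}
Lemmas \ref{l:k9} and \ref{l:k8} below have counterparts for ordinary colorings in \cite{cr}, and for gaps at most $\frac12$ in \cite{ek}. Write $K_9^-$ for $K_9$ minus an edge.

\begin{lemma}\label{l:k9}
The graph $G$ contains no $K_9^-$.
\end{lemma}
\noindent{\bf Proof:} Suppose that a clique $C$ of size $7$ has two nonadjacent common neighbors $u$ and $v$. Each vertex of $C$ has at most one further neighbor. Let $R$ be the set of these further neighbors. Obtain $G^*$ from $G-C$ by identifying $u$ and $v$ into a vertex $z$, which has degree at most $4$.

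If every vertex of $C$ has a neighbor in $R$, we also add one edge, as follows. We have $|R|\geq2$, since a third common neighbor of $C$ would create a $K_9$ or contradict Lemma \ref{l:join}. We claim that some two vertices $a,a'\in R$ are not the nonadjacent pair of a $K_9^-$ in $G-C$. Otherwise every vertex of $R$ has at most two neighbors in $C$, and so $|R|\geq4$. Take distinct $a,a_1,a_2,a_3\in R$, and for each $i$ take a $K_7$ in $G-C$ joined to both $a$ and $a_i$. These three cliques lie among the at most eight neighbors of $a$ outside $C$, so they share a vertex. That vertex has degree at least $6+4$, which is impossible. This proves the claim. We add the edge $aa'$ to $G^*$ if it is absent.

In either case $G^*\in\G$. Take an $8b$:$b$-coloring of $G^*$ and give the colors of $z$ to both $u$ and $v$. Only these $b$ colors cover $C$, and each vertex of $C$ is covered by at most $2b$ colors. So (\ref{eq:hall}) holds and $\chi_f(G)\leq8$, a contradiction. \hfill$\square$

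\begin{lemma}\label{l:common}
The following statements hold in $G$.
\begin{description}
\item[(a)] A vertex outside a $K_8$ has at most three neighbors in it.
\item[(b)] At most one vertex outside a $K_7$ has four or more neighbors in it.
\item[(c)] Every $K_5$ has at most three common neighbors.
\end{description}
\end{lemma}
\noindent{\bf Proof:} Part (a) follows from Lemmas \ref{l:count} and \ref{l:k9}. Next, no $K_6$ has three common neighbors. Indeed, two of them would be adjacent by Lemma \ref{l:join}, and the third would violate (a). Two vertices violating (b) would be adjacent to six top vertices of the $K_7$, and these six would have three common neighbors. This proves (b). Finally, among four common neighbors of a $K_5$, two are adjacent by Lemma \ref{l:join}, and the other two violate (b). \hfill$\square$

\begin{lemma}\label{l:k8}
A vertex outside a $K_8$ has at most one neighbor in it. In particular, the copies of $K_8$ in $G$ are pairwise disjoint.
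\end{lemma}
\noindent{\bf Proof:} Let $Q$ be a $K_8$, and suppose that $x\notin Q$ is adjacent to $q_1,q_2\in Q$. For $i\in\{1,2\}$, let $x_i$ be the other neighbor of $q_i$ outside $Q$, if there is one. We add edges to $G-Q$ so that every $8b$:$b$-coloring of the resulting graph $G^*$ satisfies (\ref{eq:hall}). Each vertex of $Q$ has at most two neighbors outside $Q$, so only sets $A$ with $|A|\geq7$ need to be checked.

\medskip\noindent{\bf Case 1:} $x_1$ and $x_2$ exist and are equal. By Lemma \ref{l:common}(a), there are distinct $q_3,q_4\in Q$ adjacent to neither $x$ nor $x_1$. Join $x$ to $N(q_3)\setminus Q$ and $x_1$ to $N(q_4)\setminus Q$. A color covering $A$ appears on $x$ or on $x_1$. The colors of $x$ do not cover $q_3$, and those of $x_1$ do not cover $q_4$. This gives (\ref{eq:hall}).

\medskip\noindent{\bf Case 2:} Case 1 does not hold. Choose $q_3\in Q\setminus N(x)$ and join $x$ to $N(q_3)\setminus Q$. Join $x_1$ to $x_2$ if both exist. Only colors of $x$ cover $\{q_1,q_2\}$, and they do not cover $q_3$. For $i\in\{1,2\}$, only colors of $x_i$ cover $\{q_i,q_3\}$. This again gives (\ref{eq:hall}).

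\medskip
In both cases each vertex gains no more edges than it lost when $Q$ was deleted. The new edges lie in at most two stars, each with at most two edges. Suppose that $G^*$ contains a $K_9$. If it contains just one of the centers, then that center has at least six neighbors in a $K_8$ of $G$. If it contains both, then each has at least five neighbors in a $K_7$ of $G$. Both possibilities contradict Lemma \ref{l:common}. Thus $G^*\in\G$ and $\chi_f(G)\leq8$, a contradiction.

The last statement follows because two intersecting copies of $K_8$ have at most ten vertices together, and hence share at least six. \hfill$\square$

\subsection{Lenses}

Let $H$ be the graph obtained from $G$ by deleting the vertices of all copies of $K_8$. A {\it lens} is a subgraph of $H$ consisting of a $K_6$, called its {\it core}, and two common neighbors of the core, called its {\it ends}. The ends are nonadjacent because $H$ has no $K_8$.

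\begin{lemma}\label{l:lens}
Let $Q$ be a $K_7$ in $H$.
\begin{description}
\item[(a)] If $x\in V(H)\setminus Q$ has at least four neighbors in $Q$, then $Q\cup\{x\}$ is a lens with core $N(x)\cap Q$.
\item[(b)] At most one other $K_7$ of $H$ meets $Q$, and if there is one, the two form a lens. Hence lenses are pairwise disjoint.
\item[(c)] If a lens has ends $u$ and $v$, then $w(u)+w(v)\leq w(y)$ for each vertex $y$ of its core.
\item[(d)] A vertex outside a lens has at most two neighbors in its core.
\end{description}
\end{lemma}
\noindent{\bf Proof:} In (a), $x$ is adjacent to all top vertices of $Q$ but not to all of $Q$. So $Q$ has exactly six top vertices, and they form the core. If another $K_7$ of $H$ meets $Q$, then the two share at least four vertices. Now (b) follows from (a) and Lemma \ref{l:common}(b).

Consider a lens with core $C$ and ends $u,v$. By the proof of (a), the top vertices of $C\cup\{u\}$ are exactly those of $C$. Color classes of mass at least $k-6>1$ contain no neighbor of $u$ or $v$ outside $C$. One of these classes omits $u$, and so it contains some $y\in C$. Replacing $y$ by $u$ and $v$ gives an independent set, so $w(u)+w(v)\leq w(y)$. All vertices of $C$ have the same weight, which proves (c).

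Suppose that $x$ violates (d). By Lemma \ref{l:common}(b), it has exactly three neighbors in $C\cup\{u\}$, all of them in $C$. Then Lemma \ref{l:count}(c) says that $u$ is top, a contradiction. \hfill$\square$

\section{Admissible systems and Theorem \ref{t2}}

Let $T$ be an independent set of $H$. For $v\in V(H)\setminus T$, put $n(v)=|N(v)\cap T|$. Call $v$ {\it idle} if it is an end of a lens whose core meets $T$. The {\it demand} $D(v)$ is $0$ if $v$ is idle, and $\max\{3-n(v),0\}$ otherwise.

An {\it exchange} is an independent set $J\subseteq V(H)\setminus T$ with $1\leq|J|\leq3$. Given amounts $\lambda(J)\geq0$ on the exchanges, the {\it load} of $s\in T$ is the total amount of the exchanges that contain a neighbor of $s$. We call $\lambda$ an {\it admissible system} for $T$ if the following conditions hold.
\begin{enumerate}
\item For each $v\in V(H)\setminus T$, the exchanges containing $v$ have total amount $D(v)$.
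\item For each $v$ and each $t\in\{1,2,3\}$, the exchanges of size at least $t$ containing $v$ have total amount at most $4-t$.
\item Every $s\in T$ has load at most $12$, and at most $10$ if $s$ lies in a core.
\end{enumerate}
The next theorem is the link between these systems and fractional colorings.

\begin{theorem}\label{t2}
If every independent set of $H$ has an admissible system, then $k\leq8$.
\end{theorem}

Let $\Gamma$ be a graph of maximum degree at most $2$ whose vertices are partitioned into independent {\it parts}. A {\it transversal} is an independent set with one vertex in each part. By Haxell's theorem \cite{hax}, a transversal exists if every part has at least four vertices. Given $\delta\colon V(\Gamma)\to\mathbb Z_{\geq0}$ and $Z\subseteq V(\Gamma)$, let $\cost_\delta(Z)$ be the minimum of $\delta(R)$ over all transversals $R$ disjoint from $Z$. We need the following lemma, whose proof is postponed to the end of the section.

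\begin{lemma}\label{l:trans}
Suppose that all parts of $\Gamma$ have size $7$ and that $\delta$ vanishes on some transversal. Let $Z_1,\ldots,Z_m$ be sets of vertices with amounts $\lambda_i>0$ and ranks $\rho_i\in\{1,2,3\}$, where $Z_i$ has at most $\rho_i$ vertices in each part. Suppose that, for every vertex $u$ and every $t\in\{1,2,3\}$,
\begin{equation}\label{eq:mult}
\sum_{i\colon u\in Z_i,\ \rho_i\geq t}\lambda_i\leq(2-d_\Gamma(u))(4-t).
\end{equation}
Then $\sum_i\lambda_i\cost_\delta(Z_i)\leq\delta(V(\Gamma))$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{t2}:} Suppose first that $H$ has no vertices. Then $V(G)$ is partitioned into copies of $K_8$, each with at least seven top vertices. Haxell's theorem gives an independent set containing a top vertex of each copy. Its weight is at least $k/8$, so $k\leq8$.

Now assume that $H$ has a vertex. Fix a color class $S$, put $T=S\cap V(H)$, and let $\lambda$ be an admissible system for $T$. Suppose that $S$ meets a copy $Q$ of $K_8$, say in $y_Q$. By Lemma \ref{l:count}(a), we can choose a set $A_Q\subseteq Q$ of seven vertices, including $y_Q$, all of weight at least $w(y_Q)$. Let $\Gamma$ have these sets as its parts, and let its edges be the edges of $G$ between different parts. Put $\delta(q)=w(N(q)\cap T)$. This function vanishes on the transversal $S\setminus T$. It is rational, so Lemma \ref{l:trans} applies to it after scaling.

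For each exchange $J$ with $\lambda(J)>0$, let $Z_J=N(J)\cap V(\Gamma)$, with amount $\lambda(J)$ and rank $|J|$. By Lemma \ref{l:k8}, $Z_J$ has at most $|J|$ vertices in each part. A vertex $u$ of $\Gamma$ has at most $2-d_\Gamma(u)$ neighbors in $H$, so condition 2 gives (\ref{eq:mult}). Hence
\begin{equation}\label{eq:cost}
\sum_J\lambda(J)\cost_\delta(Z_J)\leq\delta(V(\Gamma))\leq\sum_{s\in T}(9-d_H(s))w(s).
\end{equation}

Let $R$ be a cheapest transversal disjoint from $Z_J$. Then $w(R)\geq w(S\setminus T)$, and the set $J\cup R\cup(T\setminus N(J\cup R))$ is independent in $G$. It is not heavier than $S$, so
$$w(J)\leq w(N(J)\cap T)+\cost_\delta(Z_J).$$
Multiply by $\lambda(J)$, sum over $J$, and use condition 1 and (\ref{eq:cost}). We obtain
$$\sum_{v\in V(H)\setminus T}D(v)w(v)\leq\sum_{s\in T}\bigl(\mathrm{load}(s)+9-d_H(s)\bigr)w(s).$$
If $s\in T$ lies in the core of a lens with ends $u$ and $v$, then Lemma \ref{l:lens}(c) gives $(3-n(u))w(u)+(3-n(v))w(v)\leq2w(s)$. Adding these inequalities and using condition 3, we get
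\begin{equation}\label{eq:main}
\sum_{v\in V(H)\setminus T}(3-n(v))w(v)\leq\sum_{s\in T}(21-d_H(s))w(s).
\end{equation}

Finally, multiply (\ref{eq:main}) by $f(S)$ and sum over all color classes. Each vertex $v$ of $H$ is omitted by classes of mass $k-1$. Each of its $d_H(v)$ neighbors in $H$ lies in classes of mass $1$, and all of these omit $v$. Therefore
$$\sum_{v\in V(H)}\bigl(3(k-1)-d_H(v)\bigr)w(v)\leq\sum_{v\in V(H)}(21-d_H(v))w(v).$$
The weights are positive, so $k\leq8$. \hfill$\square$

\medskip\noindent{\bf Proof of Lemma \ref{l:trans}:} All costs are finite by Haxell's theorem. We use induction on $\delta(V(\Gamma))$. There is nothing to prove if all costs are zero. Otherwise, among the sets $Z_i$ of positive cost, let $Z$ have the smallest rank $t$. Call a vertex {\it free} if $\delta$ vanishes on it. Every transversal of free vertices meets $Z$.

We define {\it chains} $(M;z_1,\ldots,z_p)$ recursively. For $p=0$, a chain is a transversal $M$ of free vertices. For any chain, put
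$$Y_0=M\cap Z,\qquad Y_i=M\cap N(z_i)\ \ (1\leq i\leq p),\qquad Y=Y_0\cup\cdots\cup Y_p.$$
A vertex is {\it open} for the chain if it is free, its part meets $Y$, and it lies outside $Y\cup Z\cup N(Y)\cup N(\{z_1,\ldots,z_p\})$. Appending an open vertex that has a neighbor in $M$ gives a longer chain. The sets $Y_i$ are nonempty and disjoint, so there are finitely many chains. Choose one for which $(|Y_0|,\ldots,|Y_p|,\infty)$ is lexicographically smallest.

We claim that this chain has no open vertex. Suppose that $z$ is open. It has no neighbor in $M$, since otherwise we could append it. Let $y\in Y_i$ lie in the same part as $z$, and replace $y$ by $z$ to get a transversal $M'$. This leaves $Y_0,\ldots,Y_{i-1}$ unchanged and removes $y$ from $Y_i$. If $Y_i\neq\{y\}$, then $(M';z_1,\ldots,z_i)$ is a smaller chain. Otherwise $i\geq1$, and $z_i$ is open for $(M';z_1,\ldots,z_{i-1})$ and has no neighbor in $M'$. We then repeat the replacement with $z_i$ in place of $z$. The index decreases each time, so we eventually reach a smaller chain. This proves the claim.

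Let $U$ be the set of free vertices outside $Y\cup N(Y)$ whose parts meet $Y$. By the claim, each vertex of $U$ lies in $Z\setminus Y_0$ or is adjacent to some $z_i$. Each $z_i$ has at most one neighbor outside $Y$, and $p\leq|Y\setminus Y_0|$. Thus
$$|U|\leq(t-1)|Y_0|+(t+1)|Y\setminus Y_0|.$$
For $d\in\{0,1,2\}$ and $t\in\{1,2,3\}$, the number $(2-d)(4-t)+d$ is at most $6-(t-1)$. If $d\geq1$, it is at most $6-(t+1)$. Every vertex of $Y\setminus Y_0$ has positive degree, and so
\begin{equation}\label{eq:drop}
\sum_{y\in Y}(2-d_\Gamma(y))(4-t)\leq6|Y|-|U|-\sum_{y\in Y}d_\Gamma(y).
\end{equation}
The left side is positive, by (\ref{eq:mult}) applied to a vertex of $Y_0$.

Writing $[\,\cdot\,]$ for an indicator, define
$$\delta'(u)=\delta(u)+|N(u)\cap Y|+[u\in Y\cup U]-[\mbox{the part of $u$ meets $Y$}].$$
Then $\delta'$ is nonnegative and vanishes on $M$. The difference $\delta(V(\Gamma))-\delta'(V(\Gamma))$ equals the right side of (\ref{eq:drop}). So the induction hypothesis applies to $\delta'$.

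Fix $i$. Among the $\delta'$-cheapest transversals disjoint from $Z_i$, choose $R$ with $|R\cap Y|$ maximum. Every $y\in Y\setminus Z_i$ lies in $R$ or has a neighbor in $R$, since otherwise we could swap $y$ into $R$ without increasing the cost. Hence
$$\delta(R)\leq\delta'(R)+|Y|-|R\cap Y|-\sum_{u\in R}|N(u)\cap Y|\leq\delta'(R)+|Y\cap Z_i|.$$
So $\cost_\delta(Z_i)\leq\cost_{\delta'}(Z_i)+|Y\cap Z_i|$. Sum this over the sets of positive $\delta$-cost, all of which have rank at least $t$. By induction, (\ref{eq:mult}) and (\ref{eq:drop}),
$$\sum_i\lambda_i\cost_\delta(Z_i)\leq\delta'(V(\Gamma))+\sum_{y\in Y}(2-d_\Gamma(y))(4-t)\leq\delta(V(\Gamma)).$$
This completes the induction. \hfill$\square$

\section{Construction of admissible systems}

\begin{theorem}\label{t3}
Every independent set $T$ of $H$ has an admissible system.
\end{theorem}
\noindent{\bf Proof:} In this proof, neighbors and cliques are taken in $H$. A vertex $v\notin T$ that is not idle is {\it single} if $n(v)=1$ and {\it double} if $n(v)=2$. Single vertices have demand $2$, and double vertices have demand $1$. No other neighbor of $T$ has positive demand.

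We start with $\lambda(\{v\})=D(v)$ for all $v$ and modify $\lambda$ by merging. Let $J$ and $J'$ be disjoint exchanges whose union is an exchange. To {\it merge} an amount $\theta$ of them is to subtract $\theta$ from $\lambda(J)$ and $\lambda(J')$ and add $\theta$ to $\lambda(J\cup J')$. This preserves condition 1 and increases no load. It lowers the load of $s$ by $\theta$ if $s$ has neighbors in both $J$ and $J'$. We only merge exchanges made of single and double vertices. So condition 2 will hold provided that each single vertex lies in triples of total amount at most $1$.

Call $s\in T$ {\it special} if it lies in a core, or if it lies in a $K_7$ containing at least five single vertices. Otherwise call it {\it ordinary}.

\medskip\noindent{\bf Step 1: ordinary vertices.} Let $s$ be ordinary. Let $\Lambda$ be the set of its single neighbors, let $h$ be the number of its double neighbors, and let $F$ be the complement of $H[\Lambda]$. By the fractional Tutte--Berge formula \cite[Chapter 2]{su}, a maximum fractional matching of $F$ has size $\frac12(|\Lambda|-\beta)$, where
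$$\beta=\max_{X\subseteq\Lambda}\bigl(|I(X)|-|X|\bigr)$$
and $I(X)$ is the set of isolated vertices of $F-X$. For each edge of $F$, merge its two ends in twice the amount that this matching gives the edge. The load of $s$ falls from $2|\Lambda|+h$ to $|\Lambda|+h+\beta\leq9+\beta$. If $\beta\leq3$, we are done with $s$.

Suppose that $\beta\geq4$. Take a smallest $X$ attaining the maximum and put $I=I(X)$. Then $I$ is a clique of $H$, it is completely joined to $\Lambda\setminus(I\cup X)$, and $|I|\geq4+|X|$. Also $|I|\leq5$, because $s$ is ordinary.

\medskip\noindent{\bf Case 1:} $|I|=4$. Here $X=\emptyset$, so the vertices of $I$ have not been merged. The load is at most $12$ unless $|\Lambda|+h=9$, when it is $13$. In that case Lemma \ref{l:common}(c), applied to $I\cup\{s\}$, shows that two of the other five neighbors of $s$ each have a non-neighbor in $I$. These two vertices are double. Merge an amount $\frac12$ of each with a non-neighbor in $I$. The load becomes $12$.

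\medskip\noindent{\bf Case 2:} $|I|=5$. Since $s$ is ordinary, $I\cup\{s\}$ has no common neighbor. So $\Lambda=I\cup X$, and every double neighbor of $s$ has a non-neighbor in $I$. If $X=\{o\}$, then $o$ has at least two non-neighbors in $I$ by the minimality of $X$. We then choose the fractional matching so that an amount $1$ of $o$ is merged with each of two such vertices. Thus, whether or not $X$ is empty, the load is $10+h$ with $h\leq4$, and each vertex of $I$ has an amount at least $1$ still unmerged.

Three double neighbors of $s$ cannot have the same unique non-neighbor $u$ in $I$, since $(I\setminus\{u\})\cup\{s\}$ would have four common neighbors. By Hall's theorem, we can assign to each double neighbor a non-neighbor in $I$, using each vertex of $I$ at most twice. Merge an amount $\frac12$ of each assigned pair. The load becomes $10+\frac h2\leq12$.

\medskip
An ordinary vertex uses only its own single neighbors and at most half of the demand of each double neighbor. So Step 1 can be performed at all ordinary vertices. If a double vertex $x$ has been merged with $u\in I$, we call $u$ a {\it partner} of $x$. Each single vertex is merged as a partner in total amount at most $1$.

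\medskip\noindent{\bf Step 2: special vertices.} Let $s$ be special. If $s$ lies in a core, its {\it home} is its lens, and its {\it mates} are the five other vertices of the core. Otherwise its home is the $K_7$ that makes it special, and its mates are the six other vertices of that clique. An {\it outer neighbor} of $s$ is a neighbor outside its home. There are at most two outer neighbors in the first case and at most three in the second.

Distinct special vertices $s$ and $s'$ have disjoint homes. Otherwise, by Lemma \ref{l:lens}(b), they would be the two ends of a lens. No vertex of its core would be single, and $s$ would not be special.

Let $x$ be an outer neighbor of $s$ with positive demand, and let $Q$ be the home of $s$. We need three claims.

\medskip\noindent{\bf Claim 1:} {\it At least four mates of $s$ are nonadjacent to $x$.}

If $s$ lies in a core, this follows from Lemma \ref{l:lens}(d). Otherwise $x$ has at most three neighbors in $Q$ by Lemma \ref{l:lens}(a), and one of them is $s$.

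\medskip\noindent{\bf Claim 2:} {\it If $x$ has a partner $u$, then at least two mates of $s$ are adjacent to neither $x$ nor $u$.}

The partner belongs to the clique $I$ of an ordinary vertex $s'$. No vertex of $I\cup\{s'\}$ is equal or adjacent to $s$, so this clique is disjoint from $Q$. If $s$ lies in a core, then by Lemma \ref{l:lens}(d) $x$ is adjacent to at most one of the five mates, and $u$ to at most two. Otherwise $Q$ is a $K_7$. The vertex $u$ has at least four neighbors outside $Q$, and hence at most five in $Q$. By Lemma \ref{l:count}(a,b), it has at most three. By Lemma \ref{l:count}(c), $x$ and $u$ together have at most five neighbors in $Q$, and one of them is $s$.

\medskip\noindent{\bf Claim 3:} {\it If $x$ is also an outer neighbor of another special vertex $s'$, then there are three disjoint pairs $\{m,m'\}$ such that $m$ is a mate of $s$, $m'$ is a mate of $s'$, and $\{x,m,m'\}$ is independent.}

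Let $O$ and $O'$ be the sets of mates of $s$ and of $s'$ that are nonadjacent to $x$. Each has at least four vertices. If the claim fails, K\H onig's theorem gives completely joined sets $P\subseteq O$ and $P'\subseteq O'$ with $|P|+|P'|\geq|O|+|O'|-2$. Both are nonempty. A mate has at most three neighbors outside its home, so $|P|=|P'|=3$ and $|O|=|O'|=4$. Any $m'\in P'$ then has neighborhood $P$ in $Q$. If $s$ lies in a core, this contradicts Lemma \ref{l:lens}(d). Otherwise $x$ has exactly three neighbors in $Q$, none of them in $P$, and this contradicts Lemma \ref{l:count}(c).

\medskip
We now divide the whole demand of $x$ into portions and send them to mates of $s$, by the following rules.
\begin{description}
\item[(R1)] If $x$ is an outer neighbor of two special vertices, divide $\{x\}$ into three portions of amount $\frac13$. Send one portion to each pair from Claim 3, that is, to both members of the pair. Rules (R2) and (R3) apply only to the other vertices $x$.
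\item[(R2)] If $x$ has a partner $u$, divide $\{x,u\}$ into two portions of amount $\frac14$ and send them to two mates from Claim 2.
\item[(R3)] Divide the amount remaining on $\{x\}$ equally among mates nonadjacent to $x$. Use four such mates if $s$ lies in a core, and three single ones otherwise. In the second case three exist by Claim 1, since at most one mate is not single.
\end{description}
Each portion is merged with those of its recipients that are single. All resulting sets are independent and have size at most $3$. Triples arise only from (R1) and (R2).

We must check that the mates can accommodate these portions. Suppose that $s$ lies in a core. One outer neighbor sends a given mate at most $\max\{\frac13,\frac14+\frac18,\frac24\}=\frac12$. There are at most two outer neighbors, so every mate receives at most $1$.

Suppose that $s$ does not lie in a core. One outer neighbor sends a given mate at most $\max\{\frac13,\frac14+\frac16,\frac23\}=\frac23$, of which at most $\frac13$ comes from (R1) and (R2). There are at most three outer neighbors. So a single mate receives at most $2$, of which at most $1$ comes from (R1) and (R2). A mate that is not single receives nothing from (R3), and hence at most $1$.

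A single mate has demand $2$ and is used only by $s$. Thus all the merges can be performed. Every single vertex lies in triples of total amount at most $1$, either as a partner or as a mate, so condition 2 holds.

It remains to bound the load of a special vertex $s$. If $s$ lies in a core, then the ends of its lens are idle. So in all cases, the load comes only from exchanges containing a mate and from portions sent to mates that are not single. A single mate accounts for at most $2$. Any other mate has demand at most $1$ and receives at most $1$, so it also accounts for at most $2$. The load is therefore at most $10$ if $s$ lies in a core, and at most $12$ otherwise. The loads of ordinary vertices have not increased. Hence $\lambda$ is admissible. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{t1}:} Theorems \ref{t2} and \ref{t3} give $k\leq8$, contrary to the choice of the graph in Section 2. Hence every graph in $\G$ has fractional chromatic number at most $8$.

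The passage to larger degrees is standard; compare \cite{cr,klp}. We show by induction on $d\geq9$ that every $K_d$-free graph $G$ of maximum degree at most $d$ has $\chi_f(G)\leq d-1$. The case $d=9$ has just been proved, so let $d\geq10$. King \cite{king} proved that a graph with $\omega>\frac23(\Delta+1)$ has an independent set meeting all its maximum cliques. Since $d-1>\frac23(d+1)$, there is an independent set $I$ meeting every $K_{d-1}$ of $G$, and we may take $I$ to be maximal. Then $G-I$ is $K_{d-1}$-free and has maximum degree at most $d-1$. So $\chi_f(G)\leq\chi_f(G-I)+1\leq d-1$.

This proves the theorem when $\omega\leq\Delta-1$. When $\omega\geq\Delta$, it follows from Brooks' theorem. \hfill$\square$

\end{document}
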